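\documentclass[12pt]{article}
\usepackage[left=80pt, right=80pt, top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary construction of higher-order spectral shift functions
for resolvent comparable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $V$ be self-adjoint operators such that $V$ is bounded and the
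resolvents of $H+V$ and $H$ differ by an element of the Schatten class $\S^n$,
$n\ge2$. Van Nuland and Skripka proved that such a pair has real-valued spectral
shift functions of orders $2n-1$ and $2n$, and bounded their weighted
$L^1$-norms. We give a short, self-contained proof that covers all orders
$m\ge 2n-1$ at once, with more test functions and a better bound. Existence
follows from the two resolvent identities, H\"older's inequality and Plancherel's
theorem. The bound for small $V$ also needs a scalar trace estimate of Potapov,
Skripka and Sukochev, of which we include a short proof.
\end{abstract}

\section{Introduction}

Let $H$ be a self-adjoint operator in a separable Hilbert space $\H$ and let $V$
be bounded and self-adjoint. The effect of $V$ on the spectrum of $H$ can be
measured by the traces of the Taylor remainders
\[
R_m(f):=f(H+V)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0},
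\]
where derivatives are taken in the operator norm. A \emph{spectral shift function
of order $m$} is a real-valued locally integrable function $\eta_m$, independent
of $f$, such that
\begin{equation}\label{tf}
\Tr R_m(f)=\int_\R f^{(m)}(x)\,\eta_m(x)\,dx .
\end{equation}
The notion is due to Lifshits \cite{Lifshits} and Krein \cite{Krein53} for $m=1$,
and to Koplienko \cite{Koplienko} for $m\ge2$. If $H$ is a differential operator
and $V$ a potential, then $V$ is not compact, but the pair often satisfies the
\emph{resolvent comparable condition}
\begin{equation}\label{rcc}
(H+V-i)^{-1}-(H-i)^{-1}\in\S^n
\end{equation}
(see \cite{S21} for examples). This paper gives a simple construction of $\eta_m$
under \eqref{rcc}.

\paragraph{Main result.}
Put $u(x):=x-i$ and
\[
\kappa:=\norm{(H-i)^{-1}V(H-i)^{-1}}_n .
\]
Let $\W^m_N$ consist of those $f\in C^m(\R)$ for which $(fu^l)^{(k)}$ is the
Fourier transform of an integrable function whenever $0\le k\le m$ and
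$0\le l\le N$. The theorem to be reproved is the following
\cite[Theorems 1.1 and 1.2]{vNS25}.

\begin{thm}[van Nuland and Skripka]\label{thm:vNS}
Assume \eqref{rcc} with $n\ge2$, and let $(m,N)$ be either $(2n-1,4n+2)$ or
$(2n,4n+3)$. There is a real-valued function $\eta_m$ such that \eqref{tf} holds
for all $f\in\W^m_N$ and
\[
\int_\R\frac{|\eta_m(x)|}{(1+|x|)^N}\,dx\le c_n(1+\norm V^2)\norm V^{m-n}\kappa^n .
\]
Formula \eqref{tf} determines the locally integrable function $\eta_m$ up to a
polynomial of degree at most $m-1$.
\end{thm}

We prove a stronger statement, in which the test functions range over
\[
\F_m:=\{f\in C^m(\R):\ u^{k+2}f^{(k)}\in L^2\ \text{ for }k=0,\dots,m\}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{rcc} with $n\ge2$, and let $m\ge2n-1$. There is a real-valued
function $\eta_m$ with $u^{-m-2}\eta_m\in L^2$ such that $R_m(f)\in\S^1$ and
\eqref{tf} holds for all $f\in\F_m$, and such that
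\begin{equation}\label{bound}
\int_\R\frac{|\eta_m(x)|}{(1+|x|)^{2m+1}}\,dx
\le c_m(1+\norm V)\norm V^{m-n}\kappa^n .
\end{equation}
Any locally integrable function satisfying \eqref{tf} for all $f\in C_c^\infty$
differs from $\eta_m$ by a polynomial of degree at most $m-1$.
\end{thm}

Theorem \ref{thm:vNS} follows. Indeed, $1+\norm V\le2(1+\norm V^2)$, and in both
cases $N\ge2m+1\ge m+3$. If $f\in\W^m_N$, then $(fu^N)^{(k)}$ is bounded for
$k\le m$, hence so is $u^Nf^{(k)}$ by the Leibniz rule and induction on $k$.
Thus $C_c^\infty\subset\W^m_N\subset\F_m$.

\paragraph{Novelty of the method.}
By Cauchy's formula, $R_m(f)$ is a contour integral of $f$ against a product of
$m+1$ resolvents. A product of $k$ resolvents costs only $k$ derivatives of $f$
if these are measured in $L^2$, and an $L^2$-bounded functional of $f^{(m)}$ is
automatically given by a function. So it suffices to rewrite the product of $m+1$
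resolvents as a sum of trace class products of at most $m$ resolvents. The first
resolvent identity achieves this for all terms but one, and the second resolvent
identity handles the last (Section \ref{sec:L2}).

This argument also gives \eqref{bound} for $\norm V\ge1$. For small $V$ it falls
short by one factor $\norm V$. To recover that factor, we note that the $m$th
derivative of $f(H+tV)$ agrees, up to products of at most $m$ resolvents, with
the $m$th derivative of $g(H+tW)$, where $g=(1+x^2)^mf$ and
$W=(H+i)^{-1}V(H-i)^{-1}$ (Section \ref{sec:main}). Since $W$ is self-adjoint and
lies in $\S^n$, the scalar estimate \cite[Theorem 2.1]{PSS13} applies to it.
Section \ref{sec:Schatten} proves that estimate directly. A reader willing to
quote it needs only the statement of Theorem \ref{thm:PSS}.

\paragraph{Comparison to previous results.}
The case $m=n=1$ goes back to Krein \cite{Krein62}. For $n\ge2$, modified versions
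of \eqref{tf} were derived from \eqref{rcc} in \cite{Neidhardt,PSS15,S17}. Formula
\eqref{tf} itself was proved for $V\in\S^m$ in \cite{PSS13}, and for
$V(H-i)^{-1}\in\S^m$ in \cite{vNS22}. The later papers \cite{CvNP,PS26} treat all
orders and unbounded $V$, but require $V(H-i)^{-1}$ to be compact, which
\eqref{rcc} does not imply.

The only earlier proof of Theorem \ref{thm:vNS} known to us is that of
\cite{vNS25}. It develops a general change of variables formula for multilinear
operator integrals, applies it twice, and bounds every resulting term by the
multilinear estimates of \cite{PSS13}. Absolute continuity is then obtained by a
separate finite-rank approximation of $V$.

Several ideas below are borrowed. Our use of the first resolvent identity is the
resolvent form of the change of variables in \cite{CS18,vNS22,vNS25}. The grouping
of factors in Lemma \ref{lem:Holder} and the final correction by a polynomial come
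from \cite{vNS25}. Lemma \ref{lem:Fourier} rests on the usual Fourier formula for
operator integrals \cite{ACDS,Peller}. Lowering the order by the second resolvent
identity is akin to the recursions in \cite{DS09,PSS13,CvNP}. The sources of
Section \ref{sec:Schatten} are given there.

The gains over \cite{vNS25} are as follows.
\begin{enumerate}[(i)]
\item The trace formula takes a single expansion and no approximation of $V$.
\item No multilinear estimate from \cite{PSS13} is used, and only textbook facts
are quoted.
\item Odd and even orders are treated together, and $\eta_m$ is locally square
integrable.
\end{enumerate}

\section{Preliminaries}

Throughout, $n\ge2$ and $m\ge2n-1$ are integers and \eqref{rcc} holds. We write
$\norm\cdot_p$ for the norm of $\S^p$ and $\norm\cdot=\norm\cdot_\infty$ for the
operator norm. The constant $c_m$ depends only on $m$ and may change from line to
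line.

\paragraph{Function classes.}
Let $\hat f(s)=\frac1{2\pi}\int f(x)e^{-isx}dx$ and
$\D:=\{f:\hat f\in C_c^\infty\}$. Functions in $\D$ are entire and decay faster
than any power in horizontal strips. The space $\D$ is closed under multiplication
by polynomials and is dense in the Schwartz space. We norm $\F_m$ by
$\sum_{k=0}^m\norm{u^{k+2}f^{(k)}}_{L^2}$. Multiplying by cutoffs $\chi(x/r)$ and
mollifying shows that $C_c^\infty$ is dense in $\F_m$. Hence so is $\D$.

\begin{lem}\label{lem:Hardy}
Let $p$ be a polynomial of degree at most $d$ and let $0\le l\le m$. There is a
constant $c=c_{m,p,d}$ such that, for all $f\in\D$,
\[
\norm{(pf)^{(l)}}_{L^2}\le c\,\norm{u^{d+m-l}f^{(m)}}_{L^2},
\qquad
\norm{(pf)^{(m)}}_{L^\infty}\le c\,\norm{u^{d}f^{(m)}}_{L^\infty}
\quad\text{if }d>m .
\]
\end{lem}

\begin{proof}
By the Leibniz rule, $|(pf)^{(l)}|\le c\sum_{j\le\min(d,l)}|u^{d-j}f^{(l-j)}|$.
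It remains to iterate the Hardy inequality
$\norm{u^ah}_{L^r}\le2\norm{u^{a+1}h'}_{L^r}$, valid for Schwartz functions $h$
when $r=2$, $a\ge0$, and when $r=\infty$, $a\ge1$. For $r=2$ it follows from
$|u|^{2a}\le(x|u|^{2a})'$ by partial integration and the Cauchy--Schwarz
inequality. For $r=\infty$ it follows from
$\int_{|x|}^\infty|u|^{-a-1}\le2|u(x)|^{-a}$.
\end{proof}

\paragraph{Products of resolvents.}
For self-adjoint $A$ put $G_A(z):=(z-A)^{-1}$. Let $\Gamma$ be the positively
oriented boundary of the strip $|\Im z|<1$, so that $\norm{G_A}\le1$ on $\Gamma$.
For $f\in\D$ and a norm continuous, polynomially bounded operator function $w$ on
$\Gamma$, define
\[
w[f]:=\frac1{2\pi i}\int_\Gamma f(z)\,w(z)\,dz .
\]
Clearly $(pw)[f]=w[pf]$ for every polynomial $p$. By Cauchy's theorem,
$G_A[f]=f(A)$, and $w[f]=0$ if $w$ is constant.

\begin{lem}\label{lem:Fourier}
Let $w=X_0G_{A_1}X_1\cdots G_{A_k}X_k$, where $1\le k\le m$, the $X_j$ are bounded
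and the $A_j$ are self-adjoint. Let $\alpha\in\{1,\infty\}$ and suppose that
\[
U(s):=X_0e^{is_1A_1}X_1\cdots e^{is_kA_k}X_k
\quad\text{satisfies}\quad\norm{U(s)}_\alpha\le M\qquad(s\in\R^k).
\]
Then, for every $f\in\D$ and every polynomial $p$ of degree at most $d$,
\begin{align}
\norm{w[f]}_\alpha&\le M\big(\norm{f^{(k-1)}}_{L^2}+\norm{f^{(k)}}_{L^2}\big),
\label{F1}\\
\norm{(pw)[f]}_\alpha&\le c_{m,p,d}\,M\,\norm{u^{d-k+m+1}f^{(m)}}_{L^2}.
\label{F2}
\end{align}
\end{lem}

\begin{proof}
In the strong sense, $G_A(z)=\pm i\int_{\R_\pm}e^{-isz}e^{isA}\,ds$ for
$\Im z=\mp1$. Moreover, $\int f(z)e^{-isz}dz=2\pi\hat f(s)$ along any horizontal
line traversed from left to right. By Fubini's theorem,
\[
w[f]=\sum_\pm(\pm i)^{k-1}\int_{\R_\pm^k}\hat f(s_1+\dots+s_k)\,U(s)\,ds .
\]
Hence $\norm{w[f]}_\alpha\le M\int_\R|s|^{k-1}|\hat f(s)|\,ds$; for $\alpha=1$,
pair with finite-rank operators. The Cauchy--Schwarz inequality and Plancherel's
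theorem give $\norm{\hat h}_{L^1}\le\norm h_{L^2}+\norm{h'}_{L^2}$. Taking
$h=f^{(k-1)}$ proves \eqref{F1}. Applying \eqref{F1} to $pf$ and using Lemma
\ref{lem:Hardy} proves \eqref{F2}.
\end{proof}

\paragraph{Taylor remainder.}
Abbreviate $G_t:=G_{H+tV}$ and $G:=G_0$. The second resolvent identity reads
\begin{equation}\label{second}
G_t-G=t\,GVG_t=t\,G_tVG .
\end{equation}
It gives $\frac{d}{dt}G_t=G_tVG_t$ and
$G_1-\sum_{k<m}G(VG)^k=(GV)^mG_1=(GV)^2G_1(VG)^{m-2}$. Therefore, for $f\in\D$,
\begin{align}
\frac1{k!}\frac{d^k}{dt^k}f(H+tV)&=\big(G_t(VG_t)^k\big)[f],\label{der}\\
R_m(f)&=\big(GVGVG_1(VG)^{m-2}\big)[f].\label{rem}
\end{align}
By \eqref{F1}, for $k\le m-1$ the operator norm of \eqref{der} is at most
$\norm V^k\norm f_{\F_m}$, uniformly in $t$. Convergence in $\F_m$ also implies
uniform convergence. By density, $t\mapsto f(H+tV)$ is thus of class $C^{m-1}$ for
every $f\in\F_m$, and $f\mapsto R_m(f)$ is continuous from $\F_m$ to the operator
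norm.

\paragraph{Resolvent comparable condition.}
Put $S_t:=G_t(i)$ and $S:=S_0$, so that $\kappa=\norm{SVS}_n$. By \eqref{second},
\[
SVS=(I-SV)(S_1-S),\qquad S_1-S=S_1VS,\qquad S_t=(I+tS_tV)S=S(I+tVS_t).
\]
Hence \eqref{rcc} is equivalent to $\kappa<\infty$, and for $0\le t\le1$,
\begin{equation}\label{kappa}
\norm{S_1VS}_n\le(1+\norm V)\kappa,\qquad
\norm{S_tVS_t}_n\le(1+\norm V)^2\kappa .
\end{equation}
A \emph{damping factor} for a self-adjoint operator $A$ is an operator $\phi(A)$
with $\phi$ Borel and $|\phi|\le1/|u|$ on $\R$.

\begin{lem}\label{lem:Holder}
Let $D_0,\dots,D_m$ be damping factors for $H$, let $\tilde D_2$ be a damping
factor for $H+V$, and let $X$ be bounded. Then
\begin{align}
\norm{D_0VD_1V\cdots VD_m}_1&\le\norm V^{m-n}\kappa^n,\label{H1}\\
\norm{D_0VD_1\,X\,\tilde D_2VD_3V\cdots VD_m}_1
&\le(1+\norm V)\norm X\norm V^{m-n-1}\kappa^n.\label{H2}
\end{align}
\end{lem}

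\begin{proof}
We have $D_j=C_jS=SC_j$ and $\tilde D_2=\tilde CS_1$ with contractions $C_j$ and
$\tilde C$. So each of the $n$ blocks $D_0VD_1$, $D_2VD_3$, \dots,
$D_{2n-2}VD_{2n-1}$ has $\S^n$-norm at most $\kappa$, and
$\norm{\tilde D_2VD_3}_n\le(1+\norm V)\kappa$. Apply H\"older's inequality, using
the operator norm for the factors outside these blocks.
\end{proof}

\section{Trace formula by $L^2$ duality}\label{sec:L2}

This section constructs the spectral shift function.

\begin{thm}\label{thm:L2}
Let $C:=(1+\norm V)^2\norm V^{m-n-1}\kappa^n$. For every $f\in\F_m$,
\begin{equation}\label{S1bound}
\norm{R_m(f)}_1\le c_mC\,\norm{u^{m+2}f^{(m)}}_{L^2}.
\end{equation}
Consequently, there is a real-valued function $\xi$ such that
$\norm{u^{-m-2}\xi}_{L^2}\le c_mC$ and $\Tr R_m(f)=\int f^{(m)}\xi\,dx$ for all
$f\in\F_m$.
\end{thm}

\begin{proof}
Let $f\in\D$. The first resolvent identity reads
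\begin{equation}\label{first}
G=S-uSG,\qquad G_1=S_1-uS_1G_1,
\end{equation}
where $u=u(z)=z-i$. Substitute \eqref{first} for each of the $m+1$ resolvents in
\eqref{rem} and multiply out. Every term has the form $(-u)^kw$, where the product
$w$ contains $k$ resolvents depending on $z$. The term with $k=0$ is constant and
contributes nothing.

Let $1\le k\le m$. Replacing the resolvents in $w$ by the corresponding unitary
groups gives a product of the form \eqref{H2} with $X=V$. By \eqref{F2} with
$d=k$, such a term contributes at most
\[
c_m(1+\norm V)\norm V^{m-n}\kappa^n\,\norm{u^{m+1}f^{(m)}}_{L^2}
\]
to $\norm{R_m(f)}_1$.

There is one term with $k=m+1$. For it, \eqref{second} gives
\[
w=SG\,V\,S\,(GVG_1)\,S_1\,(VSG)^{m-2}=SG\,V\,S\,(G_1-G)\,S_1\,(VSG)^{m-2}.
\]
This is a difference of two products with only $m$ resolvents each. Replacing
these by unitary groups gives products of the form \eqref{H2} with $D_1=S$,
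$\tilde D_2=S_1$ and $X$ unitary. By \eqref{F2} with $d=m+1$ and $m$ resolvents,
the term contributes at most
\[
c_m(1+\norm V)\norm V^{m-n-1}\kappa^n\,\norm{u^{m+2}f^{(m)}}_{L^2}.
\]
Summing the contributions proves \eqref{S1bound} on $\D$. It extends to $\F_m$
because $\D$ is dense and $R_m$ is continuous for the operator norm.

By \eqref{S1bound}, $u^{m+2}f^{(m)}\mapsto\Tr R_m(f)$ is a well-defined bounded
functional on a subspace of $L^2$, and the Riesz representation theorem provides
$\xi$. Since $R_m(\bar f)=R_m(f)^*$, we may replace $\xi$ by its real part.
\end{proof}

\section{Estimating the trace of a derivative in a Schatten direction}
\label{sec:Schatten}

The next estimate is due to Potapov, Skripka and Sukochev
\cite[Theorem 2.1]{PSS13}. By \eqref{der}, it concerns the $m$th derivative of
$g(H+tW)$. The operator $V$ plays no role in this section.

\begin{thm}\label{thm:PSS}
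If $W\in\S^m$ is self-adjoint and $g\in\D$, then
\[
\big|\Tr\big(G(WG)^m\big)[g]\big|\le c_m\norm{g^{(m)}}_{L^\infty}\norm W_m^m .
\]
\end{thm}

We deduce it from a positivity theorem of Hein\"avaara
\cite[Corollary 1.2]{Heinavaara}, first applied to spectral shift functions by
Pradhan and Skripka \cite{PS25}, and we prove that theorem directly in the case
needed. The kernel $K$ below is the known spline kernel (see \cite{DS09,RB}), and
$\Im\Psi$ is a form of the density in \cite{Heinavaara}. Working with the roots of
a matrix pencil is in the spirit of Stahl's proof of the BMV conjecture
\cite{Stahl,Eremenko}.

\begin{lem}\label{lem:pos}
Let $\dim\H<\infty$ and $W\ge0$. There is a positive measure $\nu$ of mass
$\Tr(W^m)/m!$ such that $\Tr\big(G(WG)^m\big)[g]=\int g^{(m)}d\nu$ for all
$g\in\D$.
\end{lem}

\begin{proof}
The rational function $F:=\Tr G(WG)^m$ has poles of order at most $m+1$ at the
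eigenvalues $\lambda$ of $H$, and $F(z)=z^{-m-1}\Tr(W^m)+O(z^{-m-2})$ at infinity.
The trace in question is $\Lambda(g):=\sum_\lambda\Res_\lambda gF$. This is a
linear combination of the numbers $g^{(j)}(\lambda)$, $j\le m$, and it vanishes on
polynomials of degree less than $m$. Taylor's formula with integral remainder
therefore gives $\Lambda(g)=\int g^{(m)}d\nu$ for all entire $g$, where
\[
\nu=\sum_\lambda\frac{\Tr(P_\lambda WP_\lambda)^m}{m!}\,\delta_\lambda+K(x)\,dx,
\qquad
K(x)=\sum_{\lambda>x}\Res_{z=\lambda}\frac{(z-x)^{m-1}F(z)}{(m-1)!},
\]
and $P_\lambda$ are the eigenprojections of $H$. The atoms are nonnegative, and
$g(x)=x^m$ gives the mass. It remains to show that $K(x)\ge0$ when $x$ is not an
eigenvalue. After translating $H$, we may take $x=0$.

Let $\gamma$ be a circle in the half-plane $\Re z>0$ surrounding the positive
eigenvalues of $H$, and put
\[
a_k:=\frac1{2\pi i\,k}\oint_\gamma z^{k-2}\Tr(GW)^k\,dz\qquad(k\ge1).
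\]
Since $F=-\frac1m\frac d{dz}\Tr(GW)^m$, partial integration gives
$K(0)=a_m/(m-2)!$. We shall identify $a_m$ as a moment of a nonnegative function.

For $\Im b>0$ the matrix $H^{-1}(b-W)$ has no real eigenvalue, because
$b-W-\tau H$ is invertible for real $\tau$. Hence the sum $\Psi(b)$ of its
eigenvalues in the upper half-plane, counted with algebraic multiplicity, is
analytic for $\Im b>0$, and $\Im\Psi\ge0$. By continuity of eigenvalues, $\Im\Psi$
extends continuously to $\R$, with boundary values $\rho\ge0$. For real
$b\notin[0,\norm W]$ the matrix $b-W$ is definite, so $H^{-1}(b-W)$ is similar to
a Hermitian matrix and $\rho(b)=0$. The Nevanlinna representation and the
Stieltjes inversion formula \cite[Chapter II]{Donoghue} now give real constants
$\beta_0,\beta_1$ such that
\begin{equation}\label{Nev}
\Psi(b)=\beta_1b+\beta_0+\frac1\pi\int_0^{\norm W}\frac{\rho(s)}{s-b}\,ds .
\end{equation}

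Next let $b=iy$ with $y>0$ large, and consider
\[
\Delta(z):=\det\big(I-zG(z)W/b\big)=\frac{\det(z-H-zW/b)}{\det(z-H)} .
\]
The zeros $z_j$ of the numerator are close to the eigenvalues of $H$, and the
numbers $b/z_j$ are the eigenvalues of $H^{-1}(b-W)$. Thus $\Im(b/z_j)>0$ exactly
when $z_j$ lies inside $\gamma$. On $\gamma$ we have the single-valued branch
$\log\Delta=-\sum_{k\ge1}\frac1k(z/b)^k\Tr(GW)^k$. By the residue theorem and
partial integration,
\[
\frac{\Psi(b)}b-\sum_{\lambda>0}\frac{\Tr P_\lambda}\lambda
=\frac1{2\pi i}\oint_\gamma\frac{\Delta'(z)}{\Delta(z)}\,\frac{dz}z
=\frac1{2\pi i}\oint_\gamma\log\Delta(z)\,\frac{dz}{z^2}
=-\sum_{k\ge1}a_kb^{-k}.
\]
Comparison with the expansion of \eqref{Nev} at infinity yields
$a_m=\frac1\pi\int_0^{\norm W}s^{m-2}\rho(s)\,ds\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PSS}]
Let first $\dim\H<\infty$, and let $W_\pm$ be the positive and negative parts of
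$W$. With $W_++sW_-$ in place of $W$, the trace is a polynomial in $s$ of degree
at most $m$. By Lemma \ref{lem:pos} it is bounded on $[0,1]$ by
$\norm{g^{(m)}}_{L^\infty}\norm W_m^m$. Lagrange interpolation bounds its value at
$s=-1$ by $c_m$ times this number.

In general the trace equals $\frac1{2\pi i}\int_\Gamma g\,\Tr G(WG)^m\,dz$. This
is continuous in $W\in\S^m$ by H\"older's inequality, so we may assume that $W$
has finite rank. If real simple functions $\phi_j$ tend to $x$ pointwise, then
$G_{\phi_j(H)}(z)\to G(z)$ strongly. By dominated convergence we may therefore
assume that $H$ has finite spectrum. The smallest $H$-invariant subspace
containing the range of $W$ is then finite-dimensional and reduces both operators,
and $W$ vanishes on its orthogonal complement.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first carry Theorem \ref{thm:PSS} over to the direction $V$.

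\begin{prop}\label{prop:der}
For every $f\in\D$, the operator $\big(G(VG)^m\big)[f]$ is trace class and
\[
\big|\Tr\big(G(VG)^m\big)[f]\big|
\le c_m\norm V^{m-n}\kappa^n\,\norm{u^{2m+1}f^{(m)}}_{L^\infty}.
\]
\end{prop}

\begin{proof}
Put $v(z):=z+i$. The first resolvent identity at $-i$, at $i$, and at both points
gives
\[
G=S^*-vGS^*,\qquad G=S-uSG,\qquad G=S-uSS^*+uv\,SGS^* .
\]
In $G(VG)^m$, substitute the first formula for the first resolvent, the second for
the last resolvent, and the third for the $m-1$ others. Multiply out.

The only term containing $m+1$ resolvents is $(uv)^mG(WG)^m$, where $W:=S^*VS$.
The operator $W$ is self-adjoint, with $\norm W\le\norm V$ and $\norm W_n=\kappa$.
Thus $\norm W_m^m\le\norm V^{m-n}\kappa^n$. Theorem \ref{thm:PSS} with
$g=(uv)^mf$ and Lemma \ref{lem:Hardy} bound the trace of its contribution by
$c_m\norm V^{m-n}\kappa^n\norm{u^{2m}f^{(m)}}_{L^\infty}$.

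Every other term has the form $pw$, where $w$ contains $k\le m$ resolvents and $p$
is a polynomial. Here $\deg p\le k+m-1$, since only the $m-1$ middle factors can
contribute more to the degree than to $k$, and each by at most one. Terms with
$k=0$ contribute nothing. For $k\ge1$, replacing the resolvents in $w$ by unitary
groups gives a product of the form \eqref{H1}. By \eqref{F2},
\[
\norm{(pw)[f]}_1\le c_m\norm V^{m-n}\kappa^n\,\norm{u^{2m}f^{(m)}}_{L^2}.
\]
Finally, $\norm{u^{2m}f^{(m)}}_{L^2}\le\sqrt\pi\,\norm{u^{2m+1}f^{(m)}}_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The difference of two locally integrable solutions of \eqref{tf} has zero $m$th
distributional derivative, so it is a polynomial of degree at most $m-1$. This
proves uniqueness. The function $\xi$ of Theorem \ref{thm:L2} has all the other
required properties, except possibly \eqref{bound}.

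Suppose that $\norm V\ge1$. Then $C\le2(1+\norm V)\norm V^{m-n}\kappa^n$. Since
$2m+1\ge m+3$ and $\int|u^{-m-3}\xi|\le\sqrt\pi\,\norm{u^{-m-2}\xi}_{L^2}$, the
function $\eta_m:=\xi$ satisfies \eqref{bound}.

Suppose that $\norm V<1$ and let $f\in\D$. By Taylor's formula and \eqref{der},
\[
R_m(f)=m\int_0^1(1-t)^{m-1}\big(G_t(VG_t)^m\big)[f]\,dt .
\]
By \eqref{kappa}, the pair $(H+tV,V)$ satisfies the standing assumptions, with
$\kappa$ replaced by a number at most $4\kappa$. For $z\in\Gamma$, the operator
$G_t(z)/(1+|u(z)|)$ is a damping factor for $H+tV$. So \eqref{H1} bounds the trace
norm of the integrand uniformly in $t$, and the trace may be taken under the
integral sign. Proposition \ref{prop:der}, applied to $(H+tV,V)$, gives
\[
\Big|\int f^{(m)}\xi\,dx\Big|=|\Tr R_m(f)|
\le c_m\norm V^{m-n}\kappa^n\,\norm{u^{2m+1}f^{(m)}}_{L^\infty}.
\]
By the Hahn--Banach and Riesz--Markov theorems, there is a complex measure $\mu$
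with $\norm\mu\le c_m\norm V^{m-n}\kappa^n$ and
$\int f^{(m)}\xi\,dx=\int f^{(m)}u^{2m+1}d\mu$ for all $f\in\D$. As $\D$ is dense
in the Schwartz space, the tempered distribution $u^{2m+1}\mu-\xi$ has zero $m$th
derivative. Thus
\[
u^{2m+1}d\mu=(\xi+q)\,dx
\]
for a polynomial $q$ of degree at most $m-1$.

Put $\eta_m:=\xi+\Re q$. Then $\int|u^{-2m-1}\eta_m|\le\norm\mu$, which gives
\eqref{bound}. Moreover, $u^{-m-2}\Re q\in L^2$, so the identity
$\int f^{(m)}\Re q\,dx=0$ extends from $\D$ to $\F_m$. Hence
$u^{-m-2}\eta_m\in L^2$, and $\eta_m$ satisfies \eqref{tf} for all $f\in\F_m$.
\end{proof}

\end{document}
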